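\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}

\title{A short proof of the restricted volume formula for the trace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Darvas and Xia showed that the mass of the trace of a quasi-plurisubharmonic function along a submanifold is a restricted volume. We give a short proof of their theorem that does not assume the unrestricted case. It rests on a construction of approximate roots of holomorphic sections, and gives a non-asymptotic lower bound for the number of sections.
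\end{abstract}

\section{Introduction}

Consider a connected compact K\"ahler manifold $(X,\omega)$ of dimension $n$, and a big line bundle $L$ on $X$ with a smooth Hermitian metric of curvature form $\theta\in c_1(L)$. We put $\ddc=\frac{\mathrm i}{2\pi}\partial\overline\partial$, and write $\PSH(X,\theta)$ for the set of quasi-plurisubharmonic (quasi-psh) functions $u$ with $\theta_u\coloneqq\theta+\ddc u\geq0$. The multiplier ideal $\I(u)$ consists of the holomorphic germs $f$ for which $|f|^2\e^{-u}$ is integrable.

Fix a connected complex submanifold $Y\subseteq X$ of dimension $m$, and a potential $u\in\PSH(X,\theta)$ whose generic Lelong number $\nu(u,Y)=\inf_{y\in Y}\nu(u,y)$ is zero. It can happen that $u|_Y\equiv-\infty$. Darvas and Xia \cite{DX24} found a substitute for this restriction, and proved that its mass counts holomorphic sections. The purpose of this note is to give a more direct proof of their result.

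\paragraph{The trace of a potential.}
Write $w\preceq v$ when $w\leq v+C$ for a constant $C$. For a smooth closed real $(1,1)$-form $\eta$ on $Y$ and $v\in\PSH(Y,\eta)$, the envelope of \cite{RWN14} is the regularized supremum
\[
P_\eta[v]\coloneqq\big(\sup\{w\in\PSH(Y,\eta): w\leq0,\ w\preceq v\}\big)^*.
\]
Let $u_j\searrow u$ be Demailly's approximation (Theorem~\ref{thm:Demailly}). The trace of $u$ along $Y$ is the iterated decreasing limit
\begin{equation}\label{eq:trace}
\Tr^\theta_Y(u)\coloneqq\lim_{\eps\searrow0}\,\lim_{j\to\infty}P_{(\theta+\eps\omega)|_Y}[u_j|_Y].
\end{equation}
It belongs to $\PSH(Y,\theta|_Y)$, because all these envelopes have supremum $0$. It does not depend on $\omega$, because any two K\"ahler forms are comparable. We denote its non-pluripolar mass \cite{BEGZ10} by
\[
V\coloneqq\int_Y\big(\theta|_Y+\ddc\Tr^\theta_Y(u)\big)^m.
\]

\paragraph{The restricted volume formula.}
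We use additive notation for line bundles. Let $\I(ku)|_Y$ be the image of $\I(ku)$ in $\mathcal O_Y$. For a holomorphic line bundle $T$ on $X$, set
\begin{align*}
h_k(T)&\coloneqq\dim H^0\big(Y,(kL+T)|_Y\otimes\I(ku)|_Y\big),\\
r_k(T)&\coloneqq\dim\big\{s|_Y: s\in H^0\big(X,(kL+T)\otimes\I(ku)\big)\big\}.
\end{align*}
Then $r_k(T)\leq h_k(T)$. The restricted volume is $\vol_{X|Y}(L,u)\coloneqq\varlimsup_k m!\,k^{-m}r_k(\mathcal O_X)$.

\begin{theorem}[{\cite[Theorem~1.1]{DX24}}]\label{thm:main}
For every $u\in\PSH(X,\theta)$ with $\nu(u,Y)=0$ and every holomorphic line bundle $T$ on $X$,
\begin{equation}\label{eq:main1}
\lim_{k\to\infty}\frac{m!}{k^m}\,h_k(T)=V.
\end{equation}
If moreover $\theta_u$ is a K\"ahler current, then
\begin{equation}\label{eq:main2}
\lim_{k\to\infty}\frac{m!}{k^m}\,r_k(T)=\vol_{X|Y}(L,u)=V.
\end{equation}
\end{theorem}

\paragraph{A uniform lower bound.}
The hard part of Theorem~\ref{thm:main} is to produce sections, and the obstacle is an exchange of limits. Sections for the weight $u_j$ lie in $\I(ku)$ when $j$ is large compared to $k$, whereas the Riemann--Roch theorem counts them when $k$ is large compared to $j$. We avoid the exchange by proving a bound that is uniform in the weight.

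The idea is to extract roots. Let $\val(s)\in\mathbb N^m$ be the vector of vanishing orders of a section $s$ along a flag in $Y$. A section $s$ of a $q$-th tensor power rarely has a $q$-th root. However, after a fixed ample twist, the Ohsawa--Takegoshi theorem provides a section $t$ with
\[
\val(t)=\lceil\val(s)/q\rceil,\qquad |t|^2|s|^{-2/q}\in L^1(Y)
\]
(Lemma~\ref{lem:root}). The dimension of a space of sections is the number of its valuation vectors, and rounding is at most $q^m$-to-one. So the count of sections in degree $q$, divided by $q^m$, is a lower bound for the count in degree one. Letting $q\to\infty$ leads to the following statement.

\begin{theorem}[{Theorem~\ref{thm:lower}(i)}]
Let $A$ be a very ample line bundle on $X$. There is an integer $a\geq1$, independent of $u$, such that $m!\,r_k(T+aA)\geq k^mV$ for all $k\geq1$.
\end{theorem}

\paragraph{Relation to earlier work.}
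The proof in \cite{DX24} deduces Theorem~\ref{thm:main} from the unrestricted volume formula of \cite{DX21}, which in turn relies on Bonavero's singular Morse inequalities \cite{Bon98} and on the metric geometry of singularity types \cite{DDNL21}. The deduction uses the strong openness theorem \cite{GZ15} and extension from non-reduced subspaces \cite{CDM17}. A later account of the theory is Xia's book \cite{Xia26}. There the unrestricted formula is Theorem~7.4.1, and the trace is constructed in Chapter~8 as a limit in the space of singularity types.

We use none of these results, and the case $Y=X$ is proved together with the others. Our inputs are Demailly's approximation, the Ohsawa--Takegoshi theorem, Riemann--Roch for nef line bundles on a resolution, and standard properties of masses and envelopes. They are stated in Section~\ref{sec:prelim}, along with three known auxiliary facts that we prove in full.

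Counting sections by a flag valuation is Okounkov's idea \cite{Oko96,LM09}. Xia \cite{Xia21} applied it to multiplier ideals, taking \cite{DX21} as an input, and extension of K\"ahler currents is combined with flag valuations in \cite{DRWNXZ}. Weights of the form $\frac1q\log|s|^2$ and fixed ample twists are familiar from the invariance of plurigenera \cite{Siu98} and from the proof of Fujita's approximation theorem in \cite{DEL00}. Our contribution is the rounding argument of Section~\ref{sec:roots}, for which we know no earlier reference.

\section{Notation and preliminary results}\label{sec:prelim}

A compact K\"ahler manifold with a big line bundle is projective, and this is our only use of bigness. We fix a very ample line bundle $A$ and take $\omega\in c_1(A)$. Subtracting a constant, we assume that $u\leq0$.

Restriction signs are often omitted for bundles, forms and currents. The norm $|s|$ of a section refers to any smooth metric, and $\eta\in c_1(M)$ always denotes a smooth form. Products of closed positive currents are non-pluripolar. They are positive and multilinear \cite[Section~1]{BEGZ10}, so adding a closed positive current does not decrease the mass. When $m=0$, all masses on $Y$ are equal to $1$.

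\paragraph{Singularity types and envelopes.}
A quasi-psh function $v$ has \emph{analytic singularity type} if there are a non-zero coherent ideal $\mathfrak a$ and a rational $\lambda>0$ such that locally $v=\lambda\log|g|^2+O(1)$, where $g=(g_1,\dots,g_N)$ generates $\mathfrak a$.

\begin{proposition}\label{prop:standard}
Let $\eta$ be a smooth closed real $(1,1)$-form on $Y$, and let $v,w\in\PSH(Y,\eta)$.
\begin{enumerate}[label=(\roman*)]
\item If $w\preceq v$, then $\int_Y\eta_w^m\leq\int_Y\eta_v^m$.
\item If $v$ has analytic singularity type and $\eta_v$ is a K\"ahler current, then $v\preceq P_\eta[v]\preceq v$, and the measure $(\eta+\ddc P_\eta[v])^m$ is carried by $\{P_\eta[v]=0\}$.
\end{enumerate}
\end{proposition}

Part (i) is the main theorem of \cite{WN19}. For the two assertions of (ii), see \cite[Proposition~2.20]{DX22} and \cite[Theorem~3.8]{DDNL18} respectively.

For a line bundle $G$ and a quasi-psh function $v$ on $Y$, put
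\[
\Gamma(G,v)\coloneqq\{s\in H^0(Y,G): |s|^2\leq C\e^{v}\text{ for some }C\}.
\]
The next lemma is the usual passage to a nef class on a resolution. Compare the proof of \cite[Theorem~7.4.1]{Xia26}.

\begin{lemma}\label{lem:RR}
Let $M$ be a $\mathbb Q$-line bundle on $Y$, let $\eta\in c_1(M)$, and let $v\in\PSH(Y,\eta)$ have analytic singularity type. If $d\geq1$ is sufficiently divisible, then for every line bundle $G$ on $Y$,
\[
\lim_{q\to\infty,\ d\mid q}\ \frac{m!}{q^m}\dim\Gamma(qM+G,qv)=\int_Y\eta_v^m.
\]
\end{lemma}

\begin{proof}
Choose a birational morphism $\pi\colon Y'\to Y$ from a projective manifold such that $\mathfrak a\cdot\mathcal O_{Y'}=\mathcal O_{Y'}(-E)$ for an effective divisor $E$. Then $\pi^*\eta_v=\lambda[E]+R$, where $R$ is a closed positive current with bounded local potentials. Hence the class $M'=\pi^*M-\lambda E$ of $R$ is nef, and
\[
(M')^m=\int_{Y'}R^m=\int_Y\eta_v^m,
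\]
as neither measure charges proper analytic subsets. Take $d$ such that $dM$ is a line bundle and $d\lambda\in\mathbb N$. For $d\mid q$, pull-back identifies $\Gamma(qM+G,qv)$ with $H^0(Y',qM'+\pi^*G)$. By asymptotic Riemann--Roch for nef line bundles \cite[Corollary~1.4.41]{Laz04}, this space has dimension $(M')^mq^m/m!+O(q^{m-1})$.
\end{proof}

\paragraph{Demailly's approximation.}
The sequence in \eqref{eq:trace} is supplied by the following theorem. See \cite[Theorem~1.6]{Dem15}, \cite[Theorem~2.2.1]{DPS01} and their proofs.

\begin{theorem}\label{thm:Demailly}
Suppose that $\theta_u\geq\delta\omega$, where $\delta\geq0$. There are quasi-psh functions $u_j\searrow u$ and rational numbers $\eps_j\searrow0$ such that
\begin{enumerate}[label=(\roman*)]
\item $S_j\coloneqq\theta+\eps_j\omega+\ddc u_j\geq\delta\omega$;
\item locally $u_j=2^{-j}\log|g|^2+O(1)$, where $g=(g_1,\dots,g_N)$ generates $\I(2^ju)$.
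\end{enumerate}
\end{theorem}

By (ii), the trace does not depend on the choice of the $u_j$. If $u_j|_Y\equiv-\infty$, then the Lelong numbers of $u_j$, and hence those of $u$, would be at least $2^{-j}$ along $Y$. Thus $u_j|_Y\not\equiv-\infty$, and this restriction has analytic singularity type.

Both parts of the next lemma go back to Demailly \cite[Corollary~1.12, Proposition~4.1.6]{Dem15}.

\begin{lemma}\label{lem:compare}
Let $k\geq1$ and $p=2^j$.
\begin{enumerate}[label=(\roman*)]
\item If $p\geq k(k+1)$, then $\I((k+1)u_j)\subseteq\I(ku)$.
\item If $k>np$, then every $f\in\I(ku)_x$ satisfies $|f|^2\leq C\e^{(k-np)u_j}$ near $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Wherever $u$ is finite, we have
\[
\e^{-ku}\leq\e^{-(k+1)u_j}+\e^{p(u_j-u)}.
\]
Indeed, if $ku<(k+1)u_j$, then $(k+1)(u_j-u)>-u\geq0$, so $p(u_j-u)\geq-ku$. The last term is locally at most $C|g|^2\e^{-pu}$, which is integrable because $g_i\in\I(pu)$. The inclusion follows.

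(ii) We may assume that $g(x)=0$. Since $u\leq u_j$, the function $|f|^2|g|^{-2k/p}$ is integrable on a small coordinate ball $U$ around $x$, on which $g$ is Lipschitz. For $z$ near $x$ with $g(z)\neq0$, the ball $B$ of center $z$ and radius $|g(z)|$ lies in $U$, and $|g|\leq C|g(z)|$ on $B$. The mean value inequality gives
\[
|f(z)|^2\leq C|g(z)|^{-2n}\int_B|f|^2\leq C'|g(z)|^{2k/p-2n}\int_U|f|^2|g|^{-2k/p}.
\]
By continuity, $|f|^2\leq C''|g|^{2(k-np)/p}$ on a neighborhood of $x$.
\end{proof}

\paragraph{The mass of the trace.}
We need just one property of the trace. It is contained in \cite[Lemma~3.11]{DX24}. The proof below uses contact sets, as in \cite[Proposition~2.1]{DX24}, and a Bedford--Taylor convergence theorem.

\begin{lemma}\label{lem:mass}
We have $V=\inf_j\int_YS_j^m$.
\end{lemma}

\begin{proof}
Put $w=\Tr_Y^\theta(u)$, and $w_{\eps,j}=P_{(\theta+\eps\omega)|_Y}[u_j|_Y]$ for $\eps>\eps_j$. By Proposition~\ref{prop:standard}, we have $w\leq w_{\eps,j}\preceq u_j|_Y$, and hence
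\[
V\leq\int_Y(\theta+\eps_j\omega+\ddc w)^m\leq\int_YS_j^m.
\]
Let $\chi(t)=\max(1+t,0)$. Since $\chi(0)=1$, the same proposition gives
\begin{equation}\label{eq:contact}
\int_YS_j^m\leq\int_Y(\theta+\eps\omega+\ddc u_j)^m=\int_Y\chi(w_{\eps,j})\,(\theta+\eps\omega+\ddc w_{\eps,j})^m.
\end{equation}
On a small ball in $Y$, write $\theta=\ddc\rho$ and $\omega=\ddc\rho'$ with $\rho,\rho'\geq0$ smooth. The factor $\chi(w_{\eps,j})$ vanishes unless $w_{\eps,j}>-1$. So, by the definition of the non-pluripolar product, the last integrand equals
\[
\chi(w_{\eps,j})\,\big(\ddc\max(\rho+\eps\rho'+w_{\eps,j},-1)\big)^m.
\]
For $\eps\leq1$ and a fixed large $C$, both $\chi(w_{\eps,j})+C\rho'$ and the maximum above are psh and at least $-1$. They decrease as $j\to\infty$, and their limits decrease as $\eps\searrow0$. The measure $\varphi\,(\ddc\psi)^m$ is weakly continuous along decreasing sequences of psh functions $\varphi,\psi$ with locally bounded limits \cite[Section~2]{BT82}. Taking the two limits in \eqref{eq:contact}, we therefore obtain
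\[
\inf_j\int_YS_j^m\leq\int_Y\chi(w)\,(\theta+\ddc w)^m\leq V.\qedhere
\]
\end{proof}

\paragraph{$L^2$ extension.}
We use the Ohsawa--Takegoshi theorem \cite{OT87} in the following qualitative form.

\begin{theorem}\label{thm:OT}
Given connected submanifolds $Z\subseteq W$ of $X$, every sufficiently large integer $c$ has the following property. Let $F$ be a line bundle and $M$ a $\mathbb Q$-line bundle on $W$, with $F-M-cA$ ample. Let $\eta\in c_1(M)$ and $v\in\PSH(W,\eta)$, with $v|_Z\not\equiv-\infty$. Then every element of $H^0(Z,F\otimes\I(v|_Z))$ extends to an element of $H^0(W,F\otimes\I(v))$.
\end{theorem}

This is \cite[Theorem~1.4]{His12}. The hypothesis there is that $F$ has a smooth metric whose curvature $\beta$ satisfies $\beta+\ddc v\geq c\omega$, with $c$ depending only on $(W,Z,\omega)$. It holds here, since we can take $\beta$ to be the sum of $\eta+c\omega$ and a K\"ahler form.

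\section{Approximate roots of holomorphic sections}\label{sec:roots}

\paragraph{The valuation of a flag.}
By Bertini's theorem, we can fix connected submanifolds
\[
Y=Y_m\supset Y_{m-1}\supset\dots\supset Y_0,\qquad\dim Y_i=i.
\]
For a non-zero section $s$ of a line bundle on $Y$, the vector $\val(s)\in\mathbb N^m$ is defined recursively. It is empty if $m=0$. Otherwise, let $\sigma$ be the canonical section of $\mathcal O_Y(Y_{m-1})$, write $s=\sigma^\ell s'$ with $s'|_{Y_{m-1}}\neq0$, and set
\[
\val(s)\coloneqq\big(\ell,\val(s'|_{Y_{m-1}})\big).
\]
In coordinates at $Y_0$ with $Y_{m-i}=\{z_1=\dots=z_i=0\}$, this is the lexicographically smallest exponent in the Taylor series of $s$. Gaussian elimination then shows, as in \cite[Section~1.1]{LM09}, that every vector space $\Gamma$ of sections of a line bundle on $Y$ satisfies
\begin{equation}\label{eq:count}
\dim\Gamma=\#\val(\Gamma\setminus\{0\}).
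\end{equation}

\paragraph{Construction of roots.}
The following lemma is the main step. The ceiling of a vector is taken in each coordinate.

\begin{lemma}\label{lem:root}
There is an integer $c\geq1$, depending only on the flag and on $A$, with the following property. Let $q\geq1$, and let $F,G$ be line bundles on $Y$ such that $F-\frac1qG-cA$ is ample. For every non-zero $s\in H^0(Y,G)$ there is a non-zero $t\in H^0(Y,F)$ with
\[
\val(t)=\lceil\val(s)/q\rceil\qquad\text{and}\qquad|t|^2|s|^{-2/q}\in L^1(Y).
\]
\end{lemma}

\begin{proof}
We argue by induction on $m$, the case $m=0$ being trivial. Put $Z=Y_{m-1}$. Let $c'$ be an integer that works both in this lemma for $Z$ and in Theorem~\ref{thm:OT} for $Z\subset Y$. Choose $c>c'$ such that $(c-c')A-Z$ is ample.

Write $s=\sigma^\ell s'$ as above, and set
\[
b=\lceil\ell/q\rceil,\qquad F'=F-bZ,\qquad G'=G-\ell Z.
\]
Then $s'\in H^0(Y,G')$. Since $0\leq b-\ell/q<1$ and the ample cone is convex, the class
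\[
F'-\tfrac1qG'-c'A=\big(F-\tfrac1qG-cA\big)+\big((c-c')A-(b-\ell/q)Z\big)
\]
is ample. By induction, there is a non-zero $t_0\in H^0(Z,F')$ with
\[
\val(t_0)=\lceil\val(s'|_Z)/q\rceil\qquad\text{and}\qquad|t_0|^2|s'|^{-2/q}\in L^1(Z).
\]
Apply Theorem~\ref{thm:OT} to $F'$, with $M=\frac1qG'$ and $v=\frac1q\log|s'|^2$. It extends $t_0$ to a section $t'\in H^0(Y,F')$ with $|t'|^2|s'|^{-2/q}\in L^1(Y)$.

Take $t=\sigma^bt'$. Then $\val(t)=(b,\val(t_0))=\lceil\val(s)/q\rceil$. Moreover,
\[
|t|^2|s|^{-2/q}\leq C\,|\sigma|^{2(b-\ell/q)}\,|t'|^2|s'|^{-2/q},
\]
which is integrable because $b\geq\ell/q$.
\end{proof}

\paragraph{A lower bound for analytic singularity types.}
Counting roots gives an inequality with no error term.

\begin{theorem}\label{thm:uniform}
There is an integer $c\geq1$, depending only on $(X,Y,A)$, with the following property. Let $F$ be a line bundle and $M$ a $\mathbb Q$-line bundle on $X$, with $F-M-cA$ ample. Let $\eta\in c_1(M)$, and let $v\in\PSH(X,\eta)$ have analytic singularity type, with $v|_Y\not\equiv-\infty$. Then
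\[
\dim\big\{s|_Y: s\in H^0(X,F\otimes\I(v))\big\}\geq\frac1{m!}\int_Y\eta_v^m.
\]
\end{theorem}

\begin{proof}
Take $c$ that works both in Lemma~\ref{lem:root} and in Theorem~\ref{thm:OT} for $Y\subseteq X$. By the latter, the left-hand side is at least $\dim H^0(Y,F\otimes\I(v|_Y))$.

Let $d$ be as in Lemma~\ref{lem:RR} for $v|_Y$, and let $q$ be a positive multiple of $d$. To a non-zero $s\in\Gamma(qM,qv|_Y)$, Lemma~\ref{lem:root} associates $t\in H^0(Y,F)$ with $\val(t)=\lceil\val(s)/q\rceil$. As $\e^{-v}\leq C|s|^{-2/q}$ on $Y$, this $t$ lies in $H^0(Y,F\otimes\I(v|_Y))$. Each fiber of the map $\alpha\mapsto\lceil\alpha/q\rceil$ on $\mathbb N^m$ has at most $q^m$ points, so \eqref{eq:count} yields
\[
\dim\Gamma(qM,qv|_Y)\leq q^m\dim H^0(Y,F\otimes\I(v|_Y)).
\]
Divide by $q^m$, let $q\to\infty$, and apply Lemma~\ref{lem:RR}.
\end{proof}

\section{Application to restricted volumes}

Since the constant in Theorem~\ref{thm:uniform} does not depend on the weight, we are free to choose $j$ after $k$.

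\begin{theorem}\label{thm:lower}
There is an integer $a\geq1$, depending only on $(X,Y,A,L,T)$, such that:
\begin{enumerate}[label=(\roman*)]
\item $m!\,r_k(T+aA)\geq k^mV$ for all $k\geq1$;
\item if $\theta_u\geq\delta\omega$ with $\delta>0$, then $m!\,r_k(T)\geq(k-a/\delta)^mV$ for all $k>a/\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c$ be as in Theorem~\ref{thm:uniform}, and choose $a\geq1$ such that $T-L+(a-c-1)A$ is ample. Given $k$, take $j$ so large that $2^j\geq k(k+1)$ and $(k+1)\eps_j\leq1$. Put
\[
F=kL+T+aA,\qquad M=(k+1)(L+\eps_jA),\qquad v=(k+1)u_j.
\]
Then $F-M-cA$ is ample, and $\I(v)\subseteq\I(ku)$ by Lemma~\ref{lem:compare}(i). Theorem~\ref{thm:uniform}, with $\eta_v=(k+1)S_j$, and Lemma~\ref{lem:mass} give
\[
m!\,r_k(T+aA)\geq(k+1)^m\int_YS_j^m\geq k^mV.
\]

For (ii), we have $S_j\geq\delta\omega$ by Theorem~\ref{thm:Demailly}. Subtract $aA$ from both $F$ and $M$, and keep $v$. The current $\eta_v$ becomes
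\[
(k+1)S_j-a\omega=(k+1-a/\delta)S_j+(a/\delta)(S_j-\delta\omega).
\]
Both summands are positive, so its mass on $Y$ is at least $(k-a/\delta)^m\int_YS_j^m\geq(k-a/\delta)^mV$. Theorem~\ref{thm:uniform} now gives (ii).
\end{proof}

For the upper bound, we fix $j$ first.

\begin{proposition}\label{prop:upper}
We have $\varlimsup_{k\to\infty}m!\,k^{-m}h_k(T)\leq V$.
\end{proposition}

\begin{proof}
Fix $j$, and put $p=2^j$, $M=(L+\eps_jA)|_Y$ and $v=u_j|_Y$. Take $d$ as in Lemma~\ref{lem:RR}, with $d\eps_j\in\mathbb N$. For large $k$, write $k=q+\ell$ with $d\mid q$ and $np<\ell\leq np+d$. By Lemma~\ref{lem:compare}(ii) and the compactness of $Y$, every section counted by $h_k(T)$ satisfies $|s|^2\leq C\e^{(k-np)v}\leq C'\e^{qv}$. Multiplying by a non-zero section of $q\eps_jA|_Y$, we find that
\[
h_k(T)\leq\dim\Gamma(qM+\ell L+T,qv).
\]
Only finitely many values of $\ell$ occur, so Lemma~\ref{lem:RR} gives $\varlimsup_km!\,k^{-m}h_k(T)\leq\int_YS_j^m$. Take the infimum over $j$ and use Lemma~\ref{lem:mass}.
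\end{proof}

It remains to combine the two bounds, and to remove the twist from Theorem~\ref{thm:lower}(i).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\theta_u$ is a K\"ahler current. Since $r_k(T)\leq h_k(T)$, Theorem~\ref{thm:lower}(ii) and Proposition~\ref{prop:upper} show that $m!\,k^{-m}r_k(T)\to V$. This holds for every $T$, including $\mathcal O_X$, which proves \eqref{eq:main2}.

Now let $u\in\PSH(X,\theta)$ be any potential with $\nu(u,Y)=0$. The ideals $\mathfrak c_k=\I(ku)|_Y$ are coherent, so the sheaves $\mathcal O_Y/\mathfrak c_k$ have countably many associated subvarieties in total. As $aA$ is very ample, the sections vanishing on any one of them form a proper subspace of $H^0(Y,aA)$. Choose a non-zero section $\tau$ outside all these subspaces, and let $H\subset Y$ be its zero scheme. Then $\tau$ is a non-zero-divisor on every $\mathcal O_Y/\mathfrak c_k$: locally, $\tau f\in\mathfrak c_k$ implies $f\in\mathfrak c_k$. Hence the sequence
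\[
0\to H^0\big(Y,(kL+T)\otimes\mathfrak c_k\big)\xrightarrow{\ \tau\ }H^0\big(Y,(kL+T+aA)\otimes\mathfrak c_k\big)\to H^0(H,kL+T+aA)
\]
is exact. The last space has dimension $O(k^{m-1})$, because $H$ is a fixed projective scheme of dimension $m-1$ (empty if $m=0$). By Theorem~\ref{thm:lower}(i),
\[
h_k(T)\geq h_k(T+aA)-O(k^{m-1})\geq r_k(T+aA)-O(k^{m-1})\geq\frac{k^m}{m!}V-O(k^{m-1}).
\]
Together with Proposition~\ref{prop:upper}, this proves \eqref{eq:main1}.
\end{proof}

\end{document}
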